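\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\cL}{{\cal L}}
\begin{document}

\begin{center}
{\Large\bf Photoproduction of Heavy Quarks near Threshold\\[1mm]
in Next-to-Next-to-Leading Order QCD\\[1mm]
with Longitudinally Polarized Initial States}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\noindent
We derive the ${\cal O}(\alpha\alpha_s^3)$ corrections to the total cross
section for polarized photon-gluon fusion into heavy quarks, as an expansion in
the quark velocity $\beta$. For each of the two initial helicity configurations
we obtain every term that does not vanish relative to its own Born cross
section as $\beta\to0$, including the constant. The results are in closed form,
with one published two-loop form factor entering each configuration as an
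additive constant. For opposite helicities the pair is produced in a
color-octet $^3P_2$ state, whose two-loop potential function we calculate.
Taken together, the two cross sections determine the leading deviation of the
partonic spin asymmetry from unity at next-to-next-to-leading order. The
dependence on $\beta$ away from threshold is not calculated.

\section{Introduction}

Open heavy flavor production by polarized photons on polarized nucleons probes
the gluon helicity density $\Delta g$ already in leading order (LO), through
\begin{equation}\label{eq:pgf}
\vec\gamma\,\vec g\to Q\bar Q\;,
\end{equation}
and COMPASS has used it for this purpose \cite{compass}. The next-to-leading
order (NLO) corrections were calculated by Bojak and Stratmann \cite{bs} and by
Merebashvili, Contogouris and Grispos \cite{mcg}. They were later extended to
exclusive distributions and resolved photons \cite{rss} and to virtual photons
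\cite{hs}. Global fits of helicity densities have meanwhile reached
next-to-next-to-leading order (NNLO) \cite{fits}. To our knowledge, there is no
NNLO calculation of (\ref{eq:pgf}).

What is known beyond NLO comes from the threshold region. Eynck and Moch
\cite{em} obtained the leading and next-to-leading soft gluon logarithms for
polarized leptoproduction. For a pair produced in an $S$ wave, all NNLO terms
that are singular at small velocity follow from a general formula of Beneke et
al.\ \cite{bcfms}. Kawamura et al.\ \cite{klmv} gave these terms for
unpolarized photon-gluon fusion. The velocity-independent NNLO term requires
genuine two-loop information. It is known for $S$-wave production in
$\gamma\gamma$ collisions \cite{cm} and for unpolarized hadroproduction
\cite{bcf}, but we are not aware of a result for photoproduction.

For spin physics, an $S$-wave calculation has a further shortcoming. The $S$
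wave is produced only if the photon and the gluon have equal helicities, so it
gives a partonic spin asymmetry of exactly one at every order in $\alpha_s$.
The deviation from this value is controlled by the cross section for opposite
helicities. That cross section is suppressed by two powers of the velocity and
needs a threshold expansion of its own.

In this paper we carry out both expansions at NNLO, including the constants.
The new results are:
\begin{itemize}
\item the constant term for equal helicities, and hence for the polarized and
the unpolarized cross section (the singular terms of this configuration are
those of \cite{bcfms,klmv});
\item the expansion for opposite helicities, from the double Coulomb
singularity down to the constant;
\item the NNLO correction to the partonic spin asymmetry near threshold.
\end{itemize}
We use the factorization formalism of \cite{bfs,fsw} and the two-loop
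amplitudes which Abreu et al.\ \cite{abdo} and Ozcelik \cite{oz} calculated for
quarkonium production. These amplitudes enter through two constants, which we
define precisely and keep as symbols.

Section~2 sets up the factorization and shows which power corrections have to
be kept. Section~3 contains the Born cross sections and the hard functions. The
soft gluon and potential contributions are derived in Sections~4 and 5. They
are combined in Section~6, and Section~7 is a summary. Appendix~A gives the
radial integrals, Appendix~B the soft gluon coefficients, and Appendix~C the
comparisons with known results.

\section{General Remarks on the Threshold Expansion}

We use the conventions of \cite{bs}: $m$ is the pole mass, $n_{lf}$ light
flavors are active in $\alpha_s$ and in the parton densities, and mass
factorization is done in the $\MSb$ scheme. However, we regularize in $4-2\ep$
dimensions and write $n=3-2\ep$ for the number of {\em space} dimensions. We
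set $\mu_r=\mu_f=\mu$ and define
\begin{gather}
a=\frac{\alpha_s(\mu)}{\pi}\;,\qquad \beta=\sqrt{1-\frac{4m^2}{s}}\;,\qquad
E=\sqrt s-2m\simeq m\beta^2\;,\qquad D=C_F-\frac{C_A}{2}\;,\nonumber\\
\beta_0=\frac{11C_A-2n_{lf}}{3}\;,\qquad
\Lambda=\ln\frac{8m\beta^2}{\mu}\;,\qquad L_p=\ln\frac{\mu}{2m\beta}\;.
\end{gather}
The unpolarized and polarized photon-gluon cross sections are
\begin{equation}\label{eq:hel}
\hat\sigma=\tfrac12(\hat\sigma_0+\hat\sigma_1)\;,\qquad
\Delta\hat\sigma=\tfrac12(\hat\sigma_0-\hat\sigma_1)\;,\qquad
\hat\sigma_0\equiv\hat\sigma(++)\;,\quad\hat\sigma_1\equiv\hat\sigma(+-)\;.
\end{equation}
The index $l=0,1$ is the lowest orbital angular momentum of the pair, as shown
next. Our aim is to find the coefficients in
\begin{equation}\label{eq:Kdef}
\hat\sigma_l=\hat\sigma_l^{(0)}\left[1+aK_l^{(1)}+a^2K_l^{(2)}+\dots\right]\;,
\end{equation}
where $\hat\sigma^{(0)}_l$ is the exact Born cross section.

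The amplitude for (\ref{eq:pgf}) has a single color structure, with the pair in
an octet. Charge conjugation requires the sum of its orbital angular momentum
and spin to be even, at any number of loops. In particular, there is no $^3S_1$
amplitude. Let $\varepsilon_{1,2}$ be the transverse polarization vectors,
$\hat k$ the beam direction, $p$ the relative momentum, and $\sigma^{ij}$,
$\sigma^{ijk}$ the antisymmetrized products of $n$-dimensional Pauli matrices.
The only structures available at lowest order in $p$ are
\begin{equation}\label{eq:ops}
(++):\;\;\sigma^{ijk}\varepsilon_1^i\varepsilon_2^j\hat k^k\quad(^1S_0)\;,
\qquad\qquad
(+-):\;\;e^{ij}\sigma^ip^j\quad(^3P_2)\;.
\end{equation}
In the second case $J_z=\pm2$ forbids an $S$ wave, and
$e^{ij}=\varepsilon_1^i\varepsilon_2^j$ is symmetric and traceless. Both
structures are unique also for $n\neq3$, so no evanescent operators arise.

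At leading power in $\beta$, the cross section for an $S$-wave \cite{bfs} or
$P$-wave \cite{fsw} production operator factorizes as
\begin{equation}\label{eq:fact}
\hat\sigma_l\;\propto\;H_l(\mu)\int_0^Ed\omega\,S(\omega,\mu)\,
J_l(E-\omega,\mu)\;.
\end{equation}
The hard function $H_l$ is the squared coefficient of the operator in
(\ref{eq:ops}). The soft function $S$ describes eikonal radiation of total
energy $\omega$ and does not depend on spin. The potential function
$J_l={\rm Im}\,G_l$ is given by the non-relativistic Green function of the pair
at the origin.

Each Coulomb exchange gives a factor $\alpha_s/\beta$, so corrections to
(\ref{eq:fact}) of relative order $\beta$ and $\beta^2$ could contribute to the
constant in $K_l^{(2)}$. We treat them as in \cite{bcfms,bfs}. The expansion
parameters are $p/m\sim\omega r\sim\beta$ and $\omega/m\sim\beta^2$, where $r$
is the size of the pair.
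\begin{itemize}
\item A correction of order $\beta$ contains one extra power of $\vec p$ or
$\vec r$. It is odd under reflection of the relative coordinate. This reflection
commutes with Coulomb exchange and with eikonal emission, so there is no
interference with the leading amplitude in the total cross section.
\item A correction of order $\beta^2$ contributes to the NNLO constant only if
both powers of $\alpha_s$ are spent on potential exchanges. No hard or soft
loop is then left. Such terms are fixed by the partial wave content of the Born
amplitude and by the relativistic corrections to the Hamiltonian of the pair.
We include both.
\end{itemize}

For $\hat\sigma_1={\cal O}(\beta^3)$ we must also exclude a contamination by
the larger $S$ wave. Opposite helicities can produce an $S$-wave pair if soft
partons carry off angular momentum. This takes a non-eikonal gluon or two
separately emitted soft quarks, and either costs a factor $\omega/m$ in the
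amplitude. Relative to the $P$ wave, such an amplitude is of order $\beta$ and
has the opposite reflection parity. Its interference with the leading term
vanishes, and its square is a correction of order $\beta^2$ with a soft loop.
It therefore contributes at most ${\cal O}(\beta)$ to $K_1^{(2)}$. Mass
factorization obeys the same counting, because $P_{gg}-\Delta P_{gg}$ vanishes
at least like $1-x$ for $x\to1$, up to logarithms \cite{mvv}.

The light quark channel $\gamma q\to Q\bar Qq$ requires one soft quark. Up to
logarithms it is of order $\beta^3$ in NLO and $\beta^2$ in NNLO, and so it is
negligible in $\Delta\hat\sigma={\cal O}(\beta)$ at our accuracy. It is not
negligible compared with $\hat\sigma_1$. The partonic asymmetry of Section~6
thus refers to the photon-gluon channel, which multiplies the gluon densities.

\section{Born Cross Sections and Hard Functions}

Let $\theta$ be the c.m.s.\ scattering angle. The sum and difference of the
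Born matrix elements $B_{QED}$ and $\Delta B_{QED}$ of \cite{bs} are
\begin{equation}\label{eq:B}
B_0=\frac{4(1-\beta^2)(1+\beta^2)}{(1-\beta^2\cos^2\theta)^2}\;,\qquad
B_1=\frac{4\beta^2\sin^2\theta\,(2-\beta^2\sin^2\theta)}
{(1-\beta^2\cos^2\theta)^2}\;.
\end{equation}
With $\sigma_B=\pi\alpha\alpha_se_Q^2/m^2$ and
$L_\beta=\ln[(1+\beta)/(1-\beta)]$, integration gives
\begin{align}
\hat\sigma_0^{(0)}&=\frac{\sigma_B}{4}(1-\beta^4)
\left[2\beta+(1-\beta^2)L_\beta\right]
=\sigma_B\,\beta+{\cal O}(\beta^3)\;,\nonumber\\
\hat\sigma_1^{(0)}&=\frac{\sigma_B}{4}(1-\beta^2)
\left[(5-\beta^4)L_\beta-10\beta+2\beta^3\right]
=\frac43\sigma_B\,\beta^3+{\cal O}(\beta^5)\;.\label{eq:born}
\end{align}

We need the partial wave content to relative order $\beta^2$. For equal
helicities the two non-vanishing amplitudes are proportional to
$(1\pm\beta)/(1-\beta^2\cos^2\theta)$. The term $1$ is the spin singlet and the
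term $\pm\beta$ the triplet. Hence a fraction $\beta^2$ of
$\hat\sigma_0^{(0)}$ is $P$ wave. For opposite helicities we use that the Born
amplitude is that of two photons, and that a two-photon state with $J_z=\pm2$
has positive parity \cite{yang}. Only odd orbital angular momenta occur, so
$\hat\sigma_1^{(0)}$ is pure $P$ wave up to relative order $\beta^4$.

To define the hard functions, expand the renormalized amplitude in $p$ before
the loop integrations, take the coefficient of the structure (\ref{eq:ops}),
and divide by its tree value. Then remove the infrared and Coulomb poles by
multiplicative $\MSb$ factors. We call the remainder
$F_l=1+aF_l^{(1)}+a^2F_l^{(2)}$, so that
\begin{equation}\label{eq:hdef}
H_l=|F_l|^2=1+ah_l^{(1)}+a^2h_l^{(2)}\;,\qquad
h_l^{(2)}=|F_l^{(1)}|^2+2\,{\rm Re}\,F_l^{(2)}\;.
\end{equation}
Both remainders are known analytically to two loops. $F_0$ is
${\cal F}^{\rm fin}_{\gamma g,[8]}$ of \cite{abdo}, Eq.~(4.1) and Sec.~5.4.
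$F_1$ is the remainder of the $J_z=\pm2$ amplitude for
$\gamma g\to{}^3P_2^{[8]}$ of \cite{oz}, Eq.~(2.20) and Sec.~6.4. In both cases
all scales are set to $\mu$ and the tree term is normalized to one. The
expressions involve elliptic functions and are not repeated here. The
additional pole found in \cite{oz} for gluon fusion is tied to a $^3S_1^{[8]}$
amplitude, which vanishes in our case.

The one-loop terms follow by adding the entries in Tables~1 and 3 of
\cite{mmp}. Converting the $\Gamma(1+\ep)$ normalization of the double pole to
$\MSb$ subtracts $C_A\pi^2/24$. With $y=\ln(\mu/2m)$ this yields
\begin{align}
h_0^{(1)}&=C_F\left(\frac{\pi^2}{4}-5\right)
+C_A\left(\frac32+\frac{\pi^2}{24}-y-y^2\right)\;,\nonumber\\
h_1^{(1)}&=-4C_F
+C_A\left(\frac34+\frac{\ln2}{2}+\frac{7\pi^2}{24}-y-y^2\right)\;.
\label{eq:h1}
\end{align}

\section{NNLO Soft Gluon Contribution}

The soft function contains two adjoint Wilson lines, a light-like one for the
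gluon and a time-like one for the pair. We work with its Laplace transform,
\begin{equation}\label{eq:lap}
\tilde s(\cL)=\int_0^\infty d\omega\,e^{-\tau\omega}S(\omega,\mu)
=\exp\left[as_1+a^2s_2+\dots\right]\;,\qquad
\cL=\ln\frac{\mu\tau e^{\gamma_E}}{2}\;.
\end{equation}
It can be obtained from the soft functions of hadroproduction by a color
argument.

Consider two incoming light-like lines and one line at rest, in arbitrary
representations with Casimir invariants $C_1$, $C_2$, $C_v$. By non-abelian
exponentiation \cite{gsw}, $\ln\tilde s$ contains only connected color factors.
Through two loops these are ${\bf T}_i\cdot{\bf T}_j$, multiplied at two loops
by $C_A$ or $n_{lf}$, and $f^{abc}{\bf T}_1^a{\bf T}_2^b{\bf T}_v^c$. Color
conservation, ${\bf T}_1+{\bf T}_2+{\bf T}_v=0$, makes the last one vanish and
expresses each ${\bf T}_i\cdot{\bf T}_j$ linearly through the three Casimirs.
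Since the energy measurement is symmetric under exchange of the beams,
\begin{equation}\label{eq:lin}
\ln\tilde s=(C_1+C_2)\,w_n+C_v\,w_v\;,
\end{equation}
where $w_n$ and $w_v$ do not depend on the representations.

The color singlet function \cite{dy} fixes $w_n$, and the octet function
\cite{cf} then fixes $w_v$. Both are listed in Eqs.~(3.17) and (3.18) of
\cite{ps}. Taking the logarithm, the coefficients of $(\alpha_s/4\pi)^k$ at
$\cL=0$ are $w_n^{(1)}=\pi^2/6$, $w_v^{(1)}=4$, and
\begin{align}
w_n^{(2)}&=C_A\left(\frac{1214}{81}+\frac{67\pi^2}{108}-\frac{\pi^4}{6}
-\frac{11\zeta_3}{9}\right)
-n_{lf}\left(\frac{164}{81}+\frac{5\pi^2}{54}-\frac{2\zeta_3}{9}\right)\;,
\nonumber\\
w_v^{(2)}&=C_A\left(\frac{1568}{27}+\frac{2\pi^2}{3}+\frac{13\pi^4}{180}
-10\zeta_3\right)-\frac{320}{27}\,n_{lf}\;.\label{eq:w}
\end{align}
Photoproduction is the case $C_1=0$, $C_2=C_v=C_A$. With the two-loop anomalous
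dimensions of \cite{bfs,dy}, the evolution equation for this case is
\begin{align}
\frac{d\ln\tilde s}{d\ln\mu}={}&aC_A(2\cL+1)+a^2C_A\bigg\{
\left[\frac56\beta_0+C_A\left(\frac23-\frac{\pi^2}{6}\right)\right]\cL
\nonumber\\
&+\beta_0\left(\frac{29}{36}-\frac{\pi^2}{48}\right)
+C_A\left(\frac5{18}-\frac{\pi^2}{12}-\frac{5\zeta_3}{4}\right)\bigg\}\;.
\label{eq:rge}
\end{align}
Integrating it with $da/d\ln\mu=-\beta_0a^2/2$ and the boundary values
(\ref{eq:w}), we find
\begin{align}
s_1={}&C_A\left(\cL^2+\cL+1+\frac{\pi^2}{24}\right)\;,\nonumber\\
s_2={}&C_A\beta_0\left[\frac{\cL^3}{6}+\frac23\cL^2+\frac{47}{36}\cL
+\frac{281}{216}+\frac{5\pi^2}{576}-\frac{\zeta_3}{48}\right]
+C_A^2\bigg[\left(\frac13-\frac{\pi^2}{12}\right)\cL^2\nonumber\\
&+\left(\frac5{18}-\frac{\pi^2}{12}-\frac{5\zeta_3}{4}\right)\cL
-\frac{11}{54}+\frac{7\pi^2}{144}-\frac{17\pi^4}{2880}
-\frac{5\zeta_3}{8}\bigg]\;.\label{eq:soft}
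\end{align}
There is an independent check. The heavy quark jet function of Jain, Scimemi
and Stewart \cite{jss} is also built from one light-like and one time-like
line. After $C_F\to C_A$, their direct two-loop result coincides with
(\ref{eq:soft}).

In (\ref{eq:fact}) the soft function is folded with powers $E^\nu$, whose
Laplace transform is $\Gamma(\nu+1)\tau^{-\nu-1}$. The convolution therefore
multiplies $E^\nu$ by $\langle\tilde s\rangle_\nu$, where the linear map
$\langle\cdot\rangle_\nu$ is generated by
\begin{equation}\label{eq:gen}
\left\langle e^{t\cL}\right\rangle_\nu
=\left(\frac{\mu e^{\gamma_E}}{2E}\right)^t
\frac{\Gamma(\nu+1)}{\Gamma(\nu+1-t)}\;.
\end{equation}
We write
\begin{equation}\label{eq:ASig}
A_\nu=\langle s_1\rangle_\nu\;,\qquad
\Sigma_\nu=\left\langle\tfrac12s_1^2+s_2\right\rangle_\nu\;.
\end{equation}
The free pair has $\nu=l+1/2$, and one Coulomb exchange lowers this to $\nu=l$.
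The required functions are evaluated in App.~B.

\section{NNLO Potential Contribution}

We need $G_0=\langle0|(H-E)^{-1}|0\rangle$ and
$G_1=\langle0|p^i(H-E)^{-1}p^i|0\rangle$ in the spin states (\ref{eq:ops}).
Here $|0\rangle$ is the state with $\vec r=0$. At ${\cal O}(\alpha_s^2)$ these
functions have $1/\ep$ poles which cancel the Coulomb poles of the hard
amplitudes. To match the constants $h_l^{(2)}$, the Hamiltonian must therefore
be kept to ${\cal O}(\ep)$. It is given in \cite{bss} for a color singlet and
in \cite{bpsw,ps} for general color. In position space it reads
\begin{align}
H={}&\frac{p^2}{m}+V+\frac a4\left[a_1+2\beta_0\ln(\mu re^{\gamma_E})\right]V
-\frac{p^4}{4m^3}+\frac{\{p^2,V\}}{2m^2}+\frac{\nabla^2V}{2m^2}\nonumber\\
&+\frac{V^2}{4m}\left[1-2\ep-2(1-\ep)\frac{C_A}{D}\right]+V_{\rm spin}\;,
\label{eq:H}
\end{align}
with $a_1=(31C_A-10n_{lf})/9$ and
$V=-D\alpha_s(\mu re^{\gamma_E})^{2\ep}/r$, up to a factor $1+{\cal O}(\ep^2)$.
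On a spin wave function $\Gamma$, written as a matrix,
\begin{equation}\label{eq:Vspin}
V_{\rm spin}\,\Gamma=\frac{3V'}{2m^2r}\,{\bf L}\cdot{\bf S}\;\Gamma
+\frac{\partial_j\partial_kV}{4m^2}\,\sigma^{ij}\,\Gamma\,\sigma^{ik}\;.
\end{equation}
The tree-level annihilation potential acts only on the $^3S_1$ octet and is not
needed. At our order, all terms beyond $H_0=p^2/m+V$ enter through a single
insertion.

We first remove the momentum-dependent terms with the equation of motion, as is
common in $e^+e^-$ threshold calculations \cite{my}. Put $p^2/m=H_0-V$ and
$G=(H_0-E)^{-1}$. Terms in which $V$ acts at the origin are scaleless and
vanish. The $p^4$ and $\{p^2,V\}$ terms then give
\begin{equation}\label{eq:eom}
\delta G=\frac{E}{2m}\,G
-G\left[-\frac{E^2}{4m}+\frac{3E}{2m}V-\frac{5V^2}{4m}\right]G\;.
\end{equation}
The first term is a factor independent of $\alpha_s$. Like the ${\cal O}(p^2)$
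corrections to the production operators, it is absorbed by normalizing to the
exact Born cross section. The term $E^2/4m$ replaces $\sqrt{mE}$ by the exact
momentum $k=m\beta/\sqrt{1-\beta^2}$, and the term $3EV/2m$ rescales the
coupling. The Coulomb problem thus yields the usual $S$- and $P$-wave
Sommerfeld factors
\begin{equation}\label{eq:somm}
\frac{X}{1-e^{-X}}\left(1+\frac{X^2}{4\pi^2}\right)^l\;,\qquad
X=\pi D\alpha_s\frac mk\left(1+\frac{3E}{2m}\right)
\simeq a\,\pi^2D\,\frac{1+\beta^2}{\beta}\;.
\end{equation}

The $V^2$ terms of (\ref{eq:H}) and (\ref{eq:eom}) combine to
\begin{equation}\label{eq:lam}
\delta V=-\frac{\alpha_s^2\lambda}{mr^2}(\mu re^{\gamma_E})^{4\ep}\;,\qquad
\lambda=\lambda_0\equiv D^2\left(1+\frac\ep2\right)+\frac{DC_A}{2}(1-\ep)\;.
\end{equation}
It is shown in App.~A that a potential of this form multiplies the free
$n$-dimensional $J_l$ by
\begin{equation}\label{eq:r2}
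1+\frac{2\alpha_s^2\lambda}{2l+1}
\left[\frac1{4\ep}+L_p+l+\frac32\right]\qquad(l=0,1)\;.
\end{equation}
It is also shown there that $\ln(\mu re^{\gamma_E})$ in the one-loop Coulomb
potential may be replaced by $L_p+l$. Only the contact and spin terms remain.

For the $S$ wave, ${\bf L}\cdot{\bf S}=0$ and
$\partial_j\partial_k\to\delta_{jk}\nabla^2/n$. If $\Gamma$ is an antisymmetric
product of $q$ Pauli matrices, then
$\sigma^i\Gamma\sigma^i=(-1)^q(n-2q)\Gamma$. It follows that
$\sigma^{ij}\Gamma\sigma^{ij}=[n-(n-2q)^2]\Gamma$. The contact and spin terms
add up to
\begin{equation}\label{eq:contact}
-v_q\frac{\nabla^2V}{m^2}=-v_q\frac{4\pi D\alpha_s}{m^2}\,\delta(\vec r)\;,
\qquad v_q=\frac{(n-2q)^2}{4n}-\frac34\;.
\end{equation}
Our operator has $q=3$, and $v_3=3\ep/2+{\cal O}(\ep^2)$ vanishes in three
dimensions. It nevertheless contributes. The correction is
$\delta G_0=4\pi D\alpha_sv_3G_0^2/m^2$, and the ${\cal O}(\alpha_s)$ term of
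$G_0$ has the pole $m^2D\alpha_s/(16\pi\ep)$. This leaves a finite relative
correction $\frac34D^2\alpha_s^2$.

For the $P$ wave, the contact terms vanish by rotational invariance. The
angular wave function is $e^{ab}\sigma^a\hat r^b$. A symmetric traceless tensor
of rank $j$ has the $O(n)$ Casimir $j(j+n-2)$, so
\begin{equation}
{\bf L}\cdot{\bf S}=\tfrac12\left[2n-2(n-1)\right]=1
\end{equation}
for all $n$. For the second term of (\ref{eq:Vspin}), the anticommutation
relations give, for any vector $z$,
\begin{equation}
z^jz^k\,\sigma^{ij}\sigma^a\sigma^{ik}
=\left[(3-n)z^2\delta^{ab}+2(n-2)z^az^b\right]\sigma^b\;.
\end{equation}
Away from the origin, $V'=(2-n)V/r$ and
$\partial_a\partial_bV=(2-n)(\delta^{ab}-n\hat r^a\hat r^b)V/r^2$. The
expectation value of the spin matrix $\hat r^a\hat r^b$ in our state is
$2/(n+2)$. Hence
\begin{equation}\label{eq:VP}
V_{\rm spin}\to\left[-\frac32(n-2)+\frac{(n-2)^3}{2(n+2)}\right]
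\frac{V}{m^2r^2}
=\left[-\frac75+\frac{61}{25}\ep+\dots\right]\frac{V}{m^2r^2}\;.
\end{equation}
This potential has to be combined with one Coulomb exchange. The corresponding
three-loop integral can be avoided by an $n$-dimensional version of Kramers'
relation. As shown in App.~A, it allows the replacement
\begin{equation}\label{eq:kr}
\frac{V}{r^2}\to-\frac m4\left[1-3\ep+{\cal O}(\ep^2)\right]V^2
\end{equation}
in $J_1$. Thus (\ref{eq:VP}) takes the form (\ref{eq:lam}) and shifts $\lambda$
by $D^2(-7/20+83\ep/50)$, which gives
\begin{equation}\label{eq:lam1}
\lambda_1=D^2\left(\frac{13}{20}+\frac{54}{25}\ep\right)
+\frac{DC_A}{2}(1-\ep)\;.
\end{equation}

We insert $\lambda_l$ into (\ref{eq:r2}), add the contact term for $l=0$, and
subtract the pole. The remaining relative correction is $\alpha_s^2N_l$, with
\begin{align}
N_0&=\left(2D^2+DC_A\right)L_p+4D^2+\frac54DC_A\;,\nonumber\\
N_1&=\left(\frac{13}{30}D^2+\frac13DC_A\right)L_p
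+\frac{433}{300}D^2+\frac34DC_A\;.\label{eq:N}
\end{align}
The $S$-wave function has been considered before \cite{cm,ps}. We have derived
it here to fix its constant for the operator (\ref{eq:ops}). For $P$ waves,
the closest earlier results are the logarithm for scalar pairs \cite{bpsw}, the
color singlet anomalous dimensions \cite{hrf}, and the $\MSb$ wave functions of
color singlet bound states \cite{chung}.

\section{Helicity Cross Sections and Spin Asymmetry}

We now multiply out (\ref{eq:fact}), using (\ref{eq:hdef}), (\ref{eq:ASig}),
(\ref{eq:somm}) and (\ref{eq:N}). The NLO coefficients are
\begin{equation}\label{eq:K1}
K_l^{(1)}=\frac{\pi^2D}{2\beta}(1+\beta^2)+h_l^{(1)}+A_{l+1/2}
+{\cal O}(\beta^2\ln^2\beta)\;.
\end{equation}
The NNLO coefficients are the main result of this paper:
\begin{align}
K_l^{(2)}={}&\pi^2D^2\left(\frac{\pi^2}{12}+\frac l4\right)
\frac{1+2\beta^2}{\beta^2}
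+\frac{\pi^2D}{2\beta}\left[h_l^{(1)}+A_l+\frac{a_1}{4}
+\frac{\beta_0}{2}(L_p+l)\right]\nonumber\\
&+\Sigma_{l+1/2}+h_l^{(1)}A_{l+1/2}+h_l^{(2)}+\pi^2N_l
+(1-l)\frac{\pi^2D^2}{4}+{\cal O}(\beta\ln^2\beta)\;.\label{eq:K2}
\end{align}
The term with $1-l$ comes from the $P$-wave fraction $\beta^2$ of
$\hat\sigma_0^{(0)}$, multiplied by the extra factor $X^2/4\pi^2$ in
(\ref{eq:somm}). The result for $\mu_r\ne\mu_f$ follows by re-expanding
$\alpha_s(\mu)$ in terms of $\alpha_s(\mu_r)$.

Next we form the combinations (\ref{eq:hel}). The Born ratio is
$\hat\sigma_1^{(0)}/\hat\sigma_0^{(0)}\simeq4\beta^2/3$, and
$K_1^{(2)}-K_0^{(2)}\simeq\pi^2D^2/4\beta^2$. To the accuracy of (\ref{eq:K1})
and (\ref{eq:K2}) we therefore have
\begin{align}
\Delta\hat\sigma&=\Delta\hat\sigma^{(0)}\left[1+aK_0^{(1)}
+a^2\left(K_0^{(2)}-\frac{\pi^2D^2}{3}\right)\right]\;,\nonumber\\
\hat\sigma&=\hat\sigma^{(0)}\left[1+aK_0^{(1)}
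+a^2\left(K_0^{(2)}+\frac{\pi^2D^2}{3}\right)\right]\;.\label{eq:pol}
\end{align}
In NLO the polarized and unpolarized correction factors agree at threshold. In
NNLO they differ by a constant.

Equation (\ref{eq:K2}) contains more spin information than (\ref{eq:pol}). We
write the partonic asymmetry as
\begin{equation}\label{eq:asym}
\frac{\Delta\hat\sigma}{\hat\sigma}=\frac{1-R}{1+R}\;,\qquad
R=\frac{\hat\sigma_1}{\hat\sigma_0}
=\frac{\hat\sigma_1^{(0)}}{\hat\sigma_0^{(0)}}
\exp\left[ar^{(1)}+a^2r^{(2)}+\dots\right]\;.
\end{equation}
Then $r^{(1)}$ and $r^{(2)}$ are the differences between $l=1$ and $l=0$ of
$K_l^{(1)}$ and of $K_l^{(2)}-\frac12(K_l^{(1)})^2$, respectively. We obtain
\begin{align}
r^{(1)}={}&C_F\left(1-\frac{\pi^2}{4}\right)
+C_A\left(-\frac43\Lambda+\frac{125}{36}+\frac{\ln2}{2}
+\frac{\pi^2}{4}\right)\;,\label{eq:ra}\\
r^{(2)}={}&\frac{\pi^2D^2}{4}\,\frac{1+\beta^2}{\beta^2}
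+\frac{\pi^2D}{2\beta}\left[\frac{\beta_0}{2}
+C_A\left(4\ln2-\frac{11}{9}-\frac23\Lambda\right)\right]\nonumber\\
&+C_A^2\left[\frac89\Lambda^2
+\left(\frac{13\pi^2}{9}-\frac{484}{27}\right)\Lambda
+\frac{5665}{81}-\frac{247\pi^2}{54}-\frac{39\zeta_3}{2}\right]\nonumber\\
&+C_A\beta_0\left[\frac{\Lambda^2}{3}-\frac83\Lambda+\frac{383}{54}
-\frac{\pi^2}{6}\right]\nonumber\\
&-\pi^2D\left[\left(\frac{47}{30}D+\frac23C_A\right)L_p
+\frac{767}{300}D+\frac{C_A}{2}\right]\nonumber\\
&+h_1^{(2)}-h_0^{(2)}
-\frac12\left[\big(h_1^{(1)}\big)^2-\big(h_0^{(1)}\big)^2\right]\;,
\label{eq:rb}
\end{align}
with the same remainders as in (\ref{eq:K1}) and (\ref{eq:K2}). The Sudakov
double logarithms cancel in $R$. The Coulomb singularity cancels in NLO, but
not in NNLO.

The leading soft logarithms in $R$ can be summed. To this accuracy,
(\ref{eq:rge}) gives $\partial\ln\tilde s/\partial\cL=-\eta$ at $\cL=-\Lambda$,
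where $\eta=(4C_A/\beta_0)\ln(1+\beta_0a\Lambda/2)$. By (\ref{eq:gen}) with
$t=-\eta$, the soft function then multiplies $R$ by $3/(3+2\eta)$. Expanding
this factor reproduces the $\Lambda$ term of (\ref{eq:ra}) and both $\Lambda^2$
terms of (\ref{eq:rb}).

For charm, with $n_{lf}=3$ and $\mu=m$, one has $\Lambda=\ln8\beta^2$ and the
coefficients become
\begin{align}
K_0^{(1)}={}&-0.8225\,(1+\beta^2)/\beta+3\Lambda^2-15\Lambda+22.42\;,
\nonumber\\
K_1^{(1)}={}&-0.8225\,(1+\beta^2)/\beta+3\Lambda^2-19\Lambda+39.33\;,
\nonumber\\
K_0^{(2)}={}&\frac{0.2255}{\beta^2}
-\frac{2.467\Lambda^2-11.16\Lambda+12.77}{\beta}\nonumber\\
&+4.5\Lambda^4-49.5\Lambda^3+203.54\Lambda^2-347.72\Lambda+209.60
+h_0^{(2)}\;,\nonumber\\
K_1^{(2)}={}&\frac{0.2940}{\beta^2}
-\frac{2.467\Lambda^2-16.09\Lambda+34.20}{\beta}\nonumber\\
&+4.5\Lambda^4-61.5\Lambda^3+339.25\Lambda^2-865.01\Lambda+871.90
+h_1^{(2)}\;.
\end{align}
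For the asymmetry, $r^{(1)}=16.90-4\Lambda$ and
\begin{equation}
r^{(2)}=\frac{0.0685}{\beta^2}+\frac{1.645\Lambda-7.526}{\beta}
+17\Lambda^2-106.46\Lambda+140.44+h_1^{(2)}-h_0^{(2)}\;.
\end{equation}
The two helicity configurations thus receive quite different corrections,
which a common threshold factor cannot describe.

\section{Summary}

We have extended the NLO calculation \cite{bs} of the total cross section for
polarized heavy quark photoproduction to NNLO in the threshold region. Equation
(\ref{eq:K2}) gives all singular and constant terms for each helicity
configuration, relative to its own Born cross section. From it follow the
polarized and unpolarized cross sections (\ref{eq:pol}) and the partonic spin
asymmetry (\ref{eq:asym})--(\ref{eq:rb}). The two-loop soft function was
obtained by a color decomposition. The $^3P_2$ octet potential function was
reduced to a single radial integral in $n$ dimensions.

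This is not a complete NNLO calculation. The terms that vanish at threshold
are missing, including the NNLO light quark channel, and we make no hadronic
prediction. A numerical application also requires inserting the two constants
$h_l^{(2)}$ from \cite{abdo,oz}. The results can be matched to the exact NLO
cross sections, and they fix the threshold behavior that a full NNLO
calculation has to reproduce for each helicity configuration.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A: Radial Integrals}

Let $\kappa=\sqrt{-mE-i0}$ and $\hat\nu=l+1/2-\ep$. For $l=0,1$ the free Green
functions at the origin are
\begin{equation}
G_l^{(0)}=(-1)^l\,m\,\kappa^{2\hat\nu}\,\frac{\Gamma(1-n/2)}{(4\pi)^{n/2}}\;.
\end{equation}
The free radial function at distance $r$ from the source is
$m(2\pi)^{-n/2}\kappa^{\hat\nu}r^{1-n/2}K_{\hat\nu}(\kappa r)$. To first order,
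$\delta G_l$ is minus the integral over $d^nr$ of its square times $\delta V$.
We use the standard integral
\begin{equation}
\int_0^\infty dt\,t^{2w-1}K_{\hat\nu}^2(t)
=2^{2w-3}\,\frac{\Gamma^2(w)\Gamma(w+\hat\nu)\Gamma(w-\hat\nu)}{\Gamma(2w)}\;,
\end{equation}
continued analytically, and the reflection formula. For
$\delta V=-r^{2w-2}/m$ this gives
\begin{equation}\label{eq:master}
\frac{\delta G_l}{G_l^{(0)}}=\frac{1}{4\hat\nu}\left(\frac2\kappa\right)^{2w}
\frac{\Gamma^2(w)}{\Gamma(2w)}\,
\frac{\Gamma(w+\hat\nu)\Gamma(w-\hat\nu)}{\Gamma(\hat\nu)\Gamma(-\hat\nu)}\;.
\end{equation}

For the potential (\ref{eq:lam}), set $w=2\ep$ and multiply by
$(\mu e^{\gamma_E})^{4\ep}$. With $\nu=l+1/2$ and
$\psi(-\nu)=\psi(\nu)+1/\nu$, the expansion in $\ep$ is
\begin{equation}
\frac1\nu\left[\frac1{4\ep}+\ln\frac{\mu}{2\kappa}+\psi(\nu)+\gamma_E+2\ln2
+\frac{3}{4\nu}\right]\;.
\end{equation}
The last four terms add up to $3/2$ for $l=0$ and to $5/2$ for $l=1$. Above
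threshold $G_l^{(0)}$ is imaginary for $\ep\to0$, so only the real part $L_p$
of the logarithm enters $J_l$. This proves (\ref{eq:r2}).

For the one-loop Coulomb potential, set $\ep=0$, $w=(1+t)/2$ and multiply by
$(\mu e^{\gamma_E})^t$. The pole of $\Gamma(w-\nu)=\Gamma(t/2-l)$ is canceled
by the factor $\sin(\pi t/2)$ from the imaginary part. Relative to its value at
$t=0$, the result is $1+t[L_p+\gamma_E+\psi(l+1)]+{\cal O}(t^2)$. The term
linear in $t$ gives $\ln(\mu re^{\gamma_E})\to L_p+l$ for $l=0,1$.

To prove (\ref{eq:kr}), let $u(r)$ be the reduced $P$-wave Coulomb solution
that decays at infinity. It obeys
\begin{equation}
u''=Uu\;,\qquad U=\frac{(1-\ep)(2-\ep)}{r^2}+mV+\kappa^2\;.
\end{equation}
An insertion of $f(r)$ in $G_1$ is proportional to
$\langle f\rangle=\int_0^\infty dr\,u^2f$. The square of $u$ satisfies
$(u^2)'''=4U(u^2)'+2U'u^2$. We multiply this equation by $rV\propto r^{2\ep}$
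and integrate by parts.

At the origin the boundary terms consist of the powers $r^{-4+4\ep}$,
$r^{-1+2\ep}$ and $r^2$, multiplied by non-negative powers of $r^2$ and
$r^{1+2\ep}$. No exponent is identically zero, so these terms vanish in
dimensional regularization. What remains is the exact relation
\begin{equation}
8(1-\ep)(1-2\ep)\left\langle\frac{V}{r^2}\right\rangle
=-2(1-6\ep)\,m\,\langle V^2\rangle+8\ep\,\kappa^2\langle V\rangle\;.
\end{equation}
Here $\langle V\rangle$ is proportional to
$\alpha_s\,\partial G_1/\partial\alpha_s$, whose imaginary part is finite by
(\ref{eq:somm}). The last term therefore does not contribute to $J_1$ as
$\ep\to0$. Expanding the other two gives (\ref{eq:kr}).

\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B: Soft Gluon Coefficients}

Let $L_E=\ln(\mu/2E)=2\ln2-\Lambda$ and $z=L_E+\gamma_E+\psi(\nu+1)$. With all
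derivatives of $\psi$ taken at $\nu+1$, Eq.~(\ref{eq:gen}) gives
\begin{gather}
\langle\cL\rangle_\nu=z\;,\qquad\langle\cL^2\rangle_\nu=z^2-\psi'\;,\qquad
\langle\cL^3\rangle_\nu=z^3-3\psi'z+\psi''\;,\nonumber\\
\langle\cL^4\rangle_\nu=z^4-6\psi'z^2+4\psi''z+3\psi'^2-\psi'''\;.
\end{gather}
The values of $(z,\psi',\psi'',\psi''')$ for half-integer $\nu$ are
\begin{align}
\nu=\tfrac12:&\quad\left(2-\Lambda,\;\tfrac{\pi^2}{2}-4,\;16-14\zeta_3,\;
\pi^4-96\right)\;,\nonumber\\
\nu=\tfrac32:&\quad\left(\tfrac83-\Lambda,\;\tfrac{\pi^2}{2}-\tfrac{40}{9},\;
\tfrac{448}{27}-14\zeta_3,\;\pi^4-\tfrac{2624}{27}\right)\;.
\end{align}
Inserting (\ref{eq:soft}), the one-loop functions are
\begin{align}
A_0&=C_A\left(L_E^2+L_E+1-\frac{\pi^2}{8}\right),&
A_{1/2}&=C_A\left(\Lambda^2-5\Lambda+11-\frac{11\pi^2}{24}\right),\nonumber\\
A_1&=C_A\left(L_E^2+3L_E+4-\frac{\pi^2}{8}\right),&
A_{3/2}&=C_A\left(\Lambda^2-\frac{19}{3}\Lambda+\frac{137}{9}
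-\frac{11\pi^2}{24}\right).
\end{align}
The two-loop functions are
\begin{align}
\Sigma_{1/2}={}&C_A^2\bigg[\frac{\Lambda^4}{2}-5\Lambda^3
+\left(\frac{191}{6}-\frac{37\pi^2}{24}\right)\Lambda^2
+\left(-\frac{2315}{18}+\frac{185\pi^2}{24}+\frac{117\zeta_3}{4}\right)\Lambda
\nonumber\\
&\qquad+\frac{6953}{27}-\frac{2339\pi^2}{144}-\frac{585\zeta_3}{8}
-\frac{629\pi^4}{5760}\bigg]\nonumber\\
&+C_A\beta_0\bigg[-\frac{\Lambda^3}{6}+\frac53\Lambda^2
+\left(\frac{\pi^2}{4}-\frac{287}{36}\right)\Lambda+\frac{3725}{216}
-\frac{475\pi^2}{576}-\frac{113\zeta_3}{48}\bigg]\;,\\
\Sigma_{3/2}={}&C_A^2\bigg[\frac{\Lambda^4}{2}-\frac{19}{3}\Lambda^3
+\left(\frac{89}{2}-\frac{37\pi^2}{24}\right)\Lambda^2
+\left(-\frac{3383}{18}+\frac{703\pi^2}{72}+\frac{117\zeta_3}{4}\right)\Lambda
\nonumber\\
&\qquad+\frac{10336}{27}-\frac{9829\pi^2}{432}-\frac{741\zeta_3}{8}
-\frac{629\pi^4}{5760}\bigg]\nonumber\\
&+C_A\beta_0\bigg[-\frac{\Lambda^3}{6}+2\Lambda^2
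+\left(\frac{\pi^2}{4}-\frac{383}{36}\right)\Lambda+\frac{5257}{216}
-\frac{571\pi^2}{576}-\frac{113\zeta_3}{48}\bigg]\;.
\end{align}
Differentiation with respect to $E$ commutes with the convolution, which
implies $\Sigma_{1/2}=(1+\frac23\partial_\Lambda)\Sigma_{3/2}$ and the same
relation between $A_{1/2}$ and $A_{3/2}$. The expressions above satisfy both.

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C: Comparison with Known Results}

We first take the limit $\beta\to0$, $t_1=u_1=-2m^2$ of the polarized virtual
plus soft coefficients in App.~C of \cite{bs}. Let $L_\mu=\ln(\mu^2/m^2)$ and
$L_\Delta=\ln(\Delta/m^2)$, where $\Delta$ is the soft cutoff used there. Then
$\Delta L^\Delta_{QED}\to0$ and
\begin{align}
\Delta L_{QED}&\to\frac{\pi^2}{2\beta}-5+\frac{\pi^2}{4}\;,\qquad\qquad
\Delta L^\Delta_{OK}\to2L_\Delta(L_\Delta-L_\mu-1)\;,\nonumber\\
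\Delta L_{OK}&\to-\frac{\pi^2}{2\beta}+5-\frac{\pi^2}{6}+2\ln2-2\ln^22
+2L_\mu\ln2\;.
\end{align}
At threshold the cutoff restricts the gluon energy to $\omega<\Delta/2m$. The
factorization (\ref{eq:fact}) therefore requires
\begin{equation}
C_F\,\Delta L_{QED}+\frac{C_A}{2}\left(\Delta L_{OK}+\Delta L_{OK}^\Delta\right)
=\frac{\pi^2D}{2\beta}+h_0^{(1)}+A_0\Big|_{L_E=\ln(\mu m/\Delta)}\;.
\end{equation}
This identity holds term by term. It confirms the normalization of the
one-loop hard and soft functions.

For $\gamma\gamma\to Q\bar Q$ one has $D=C_F$, no soft function, and
$F_0^{(1)}=C_F(\pi^2/8-5/2)$. Apart from $2\,{\rm Re}\,F_0^{(2)}$ and the
logarithm $L_p$, the $S$-wave constant in (\ref{eq:K2}) is then
\begin{equation}
C_F^2\left(\frac{25}{4}+\frac{27\pi^2}{8}+\frac{35\pi^4}{192}\right)
+\frac{5\pi^2}{4}C_FC_A\;,
\end{equation}
as found in \cite{cm}. This tests the contribution of the ${\cal O}(\ep)$
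contact term $v_3$.

For $e^+e^-\to Q\bar Q$ one has $q=1$ in (\ref{eq:contact}), so that
$v_1=-2/3-5\ep/18+\dots\,$. The contact term contributes
$2D^2v_1[1/(4\ep)+L_p+1/2]$, and $N_0$ is replaced by
\begin{equation}
C_F^2\left(\frac23L_p+\frac{22}{9}\right)+C_FC_A\left(L_p+\frac54\right)\;.
\end{equation}
The two-loop matching coefficient of the vector current contains
$\pi^2(-\frac{79}{36}C_F^2+\frac{89}{144}C_FC_A)$. Adding twice this amount
gives the known rational $\pi^2$ terms
$\pi^2(-\frac{35}{18}C_F^2+\frac{179}{72}C_FC_A)$ of the cross section
\cite{ee}.

Finally, for $D=C_F$ the coefficient of $L_p$ in $N_1$ is
$2(\frac{13}{60}C_F^2+\frac16C_FC_A)$. It agrees with the anomalous dimension
of the $^3P_2$ current \cite{hrf}. The constant in $N_1$ follows from the same
integral (\ref{eq:master}) as the $S$-wave constants above, but we have not
compared it with an independent calculation.

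\end{document}
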